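\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
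\title{Cantor bouquet Julia sets are never analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viana proved that the hairs of exponential maps are smooth, while Comd\"uhr found an entire function whose hairs are nowhere differentiable. Cui, Huang and Wang recently showed that the non-trivial hairs of $\lambda e^z$, $0<\lambda<1/e$, are not analytic. They asked whether any entire function has a Cantor bouquet of analytic hairs as its Julia set. We prove that there is no such function, with no assumption on growth or singular values. We also give a sharp sufficient condition for hairs to be of class $C^r$. For every $n\geq1$ we obtain a function of order one whose hairs are $C^n$ but nowhere $C^{n+1}$, as predicted by Bergweiler and Rempe.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Devaney and Krych \cite{DK84}, the Julia set $J(f)$ of $f(z)=\lambda e^z$, where $0<\lambda<1/e$, is a disjoint union of curves, each joining a finite \emph{endpoint} to $\infty$. These curves are called \emph{hairs}. The study of their regularity began with Viana \cite{Vi88}.

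\begin{thmx}\label{ThmA}
The hairs of $\lambda e^z$ are of class $C^\infty$.
\end{thmx}

Kisaka and Shishikura \cite{KS11} extended this to the functions $Pe^Q$ with polynomials $P$ and $Q$.

The hairs in the theorem of Devaney and Krych form a \emph{Cantor bouquet} \cite{AO93}; see Section~\ref{Prelim} for the definition. Many other Julia sets have this structure. Recall that a transcendental entire function $f$ belongs to the \emph{Eremenko--Lyubich class} $\B$ if the set $\sing(f^{-1})$ of its critical and finite asymptotic values is bounded. It is of \emph{disjoint type} if this set is compactly contained in the immediate basin of an attracting fixed point. For $f\in\B$ and small $\lambda\neq0$ the function $\lambda f$ is of disjoint type. The next statement combines results of \cite{Bar07,RRRS11,BJR12}.

\begin{thmx}\label{ThmB}
If $f$ is of disjoint type and of finite order, then $J(f)$ is a Cantor bouquet. On each hair, with its endpoint removed, $f^n\to\infty$ locally uniformly.
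\end{thmx}

Comd\"uhr \cite{Co19} showed that Theorem~\ref{ThmA} fails in this generality.

\begin{thmx}\label{ThmC}
There is a function of disjoint type and of finite order whose hairs are nowhere differentiable.
\end{thmx}

At the other end of the scale, Viana asked whether the hairs of exponential maps are analytic. This was answered by Cui, Huang and Wang \cite{CHW26}. They call a hair \emph{trivial} if an iterate maps it into the real axis. Such hairs are clearly analytic.

\begin{thmx}\label{ThmD}
For $0<\lambda<1/e$ the only analytic hairs of $\lambda e^z$ are the trivial ones.
\end{thmx}

Two questions about the possible regularity of hairs remained. Cui, Huang and Wang \cite[Question~1]{CHW26} asked whether some entire function has a Cantor bouquet Julia set whose hairs are analytic. Bergweiler and Rempe \cite[after Question~7.19]{BR25} predicted that there are functions of finite order whose hairs are $C^n$ but not $C^{n+1}$. We settle both. Our main result answers the first question in the negative.

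\begin{thm}\label{Main}
Let $f$ be a transcendental entire function whose Julia set is a Cantor bouquet. Then not all hairs of $f$ are analytic. More precisely, if one periodic hair is analytic, then uncountably many hairs are not.
\end{thm}

Here a hair or an arc is called \emph{analytic}, or \emph{of class $C^r$}, if near each point other than an endpoint it has a parametrization of this kind with non-vanishing derivative. For $r=k+\beta$ with $k\in\N$ and $0<\beta<1$, the class $C^r$ is the H\"older class $C^{k,\beta}$. A hair $H$ is \emph{periodic} if $f^n(H)\subset H$ for some $n\geq1$. Every repelling periodic point lies on such a hair, so the second statement of the theorem implies the first.

The next two results determine which finite degrees of smoothness are forced by the asymptotic behaviour of $f$. A \emph{tract} of $f\in\B$ is a component of $\{z:|f(z)|>R\}$, where $R$ is large.

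\begin{thm}\label{Smooth}
Let $f\in\B$ be of finite order and let $\alpha>0$. Suppose that for each tract there are $a\neq0$ and $\rho>0$ such that
\begin{equation}\label{asymp}
\log f(z)=az^\rho\left(1+O\left((\log|z|)^{-\alpha}\right)\right)
\end{equation}
as $z\to\infty$ in this tract. Then every arc on which $f^n\to\infty$ uniformly, and which contains no critical point of any iterate, is of class $C^r$ for $1\leq r<1+\alpha$. In particular, if $f$ is of disjoint type, then all hairs are of class $C^r$ for these $r$.
\end{thm}

\begin{thm}\label{Sharp}
For every $\alpha>0$ there is a function of disjoint type and of order one which satisfies \eqref{asymp} and has the following property. If $H$ is a hair and $z_0\in H$ is not its endpoint, then there is no analytic arc $P$ through $z_0$ with
\[
\dist(z,P)=O\left(|z-z_0|^{1+\alpha}\right)\quad\text{as } z\to z_0,\ z\in H.
\]
Thus the hairs are of class $C^r$ for $1\leq r<1+\alpha$, but contain no arc of class $C^{1+\alpha}$. For $\alpha=n\in\N$ they are $C^n$ and, endpoints aside, nowhere $n+1$ times differentiable.
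\end{thm}

To prove Theorem~\ref{Main} we continue an analytic periodic hair to a complex curve in $\C^2$. This semiconjugates a real self-map of the plane or of a half-plane to $f$. A category argument gives Schwarz reflections of uniform size for certain preimages of the hair. From these we construct more local symmetries of $J(f)$ than a Cantor bouquet can have.

Some comments on the scope of the results and on the origin of the methods follow.

\begin{remark}
In Theorem~\ref{Main} the function may have infinite order and need not lie in $\B$, and the hairs are not assumed to escape. The proof of Theorem~\ref{ThmD} uses that the forward images of a hair are extremely close to straight lines. No such estimate is available here. On the other hand, Theorem~\ref{Main} does not identify the non-analytic hairs, and it does not claim that they are nowhere analytic.
\end{remark}

\begin{remark}
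If \eqref{asymp} holds for every $\alpha$, as it does for $Pe^Q$, then Theorem~\ref{Smooth} gives $C^\infty$-smoothness. Its proof combines Viana's approximation of hairs by preimages of lines with the speed ordering of \cite{RRRS11}. The functions in Theorem~\ref{Sharp} are damped versions of the example in \cite{Co19}, whose tract is shaped like a sine curve.
\end{remark}

\begin{remark}
For rational maps, the connection between invariant analytic curves and semiconjugacies was studied by Eremenko \cite{Er12}. Lemma~\ref{Levin} below, and the rescaling in its proof, are modelled on a theorem of Levin \cite{Le90} on symmetries of rational Julia sets.
\end{remark}

\section{Preliminaries}\label{Prelim}

We refer to \cite{Ber93,Mi06} for the basic facts of complex dynamics, and to \cite{Po92} for the theorems of Koebe and of Julia and Wolff. We write $D(z,r)$ for the open disc of radius $r$ about $z$, and $J=J(f)$.

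\begin{defn}[Cantor bouquet, \cite{AO93,BJR12}]
A \emph{straight brush} is a closed subset of $\R^2$ of the form $B=\bigcup_{y\in M}[t_y,\infty)\times\{y\}$, where $M$ is a dense subset of $\R\setminus\Q$ and $t_y\geq0$, such that each $y\in M$ is the limit, from either side, of a sequence $y_j\in M$ with $t_{y_j}\to t_y$. A \emph{Cantor bouquet} is the image $\Theta(B)$ of a straight brush under a homeomorphism $\Theta\colon\R^2\to\C$. Its \emph{hairs} are its components, and its \emph{endpoints} are the points $\Theta(t_y,y)$.
\end{defn}

A Cantor bouquet is nowhere dense, and its endpoints are exactly those of its points which are not interior to an arc in it. Since the other points of $B$ form the set $\bigcup_k(B+(1/k,0))$, the set $E$ of endpoints is a $G_\delta$-set.

We need two known theorems. The first is due to Bohr; see \cite[Chapter~6]{Ha64}.

\begin{lem}[Bohr]\label{Bohr}
There is an absolute constant $\kappa\in(0,1)$ such that for every non-constant holomorphic function $h$ in $D(y,r)$, the image of $h$ contains a circle about $h(y)$ of radius at least $\kappa\max_{|z-y|\leq r/2}|h(z)-h(y)|$.
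\end{lem}

\begin{lem}[Bergweiler--Hinkkanen \cite{BH99}]\label{BH}
Let $G$ and $f$ be transcendental entire functions and let $A$ be a non-constant entire function with $A\circ G=f\circ A$. If $G$ has no wandering domains, then $A^{-1}(J(f))=J(G)$.
\end{lem}

If an open set meets $J$, then its images under all high iterates cover any given compact set which avoids the exceptional point of $f$. Apply this to a large circle and use compactness and the maximum principle. For every compact set $Q\subset J$ and all $\varepsilon,K>0$ we obtain $m\in\N$ such that
\begin{equation}\label{blowup}
\sup_{D(y,\varepsilon)}|f^{l+k}|>\max_{|z|\leq K}|f^k(z)|\qquad\text{for } y\in Q,\ l\geq m,\ k\geq0.
\end{equation}

From here to the end of Section~\ref{ProofMain} we assume that $J=\Theta(B)$ is a Cantor bouquet.

\begin{lem}[Dynamics on the bouquet]\label{Bouquet}
\leavevmode
\begin{enumerate}
\item[(a)] $J$ contains no critical point. We have $f^{-1}(E)=E$, and $f$ maps every hair injectively onto an initial part of a hair.
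\item[(b)] The iterated preimages of any endpoint are dense in $J$.
\item[(c)] Let $H$ be a hair with endpoint $p$ and $f(H)\subset H$. Then $f$ moves every point of $H\setminus\{p\}$ towards $\infty$ along $H$. Moreover, there are $p_n\in E\setminus\{p\}$, defined for large $n$, with
\[
f(p_{n+1})=p_n,\qquad f^n(p_n)=p,\qquad p_n\to p.
\]
\end{enumerate}
In particular, every periodic point in $J$ is an endpoint.
\end{lem}

\begin{proof}
(a) Let $z\in J$ be critical. At most two otherwise disjoint arcs in $J$ can start at $z$. Hence $f(z)$ is an endpoint and $z$ is not. A short subarc $\Gamma$ of the hair around $z$ is a uniform limit of arcs in pairwise different hairs, and almost all of these contain no critical point. On each such arc the first coordinate of $\Theta^{-1}\circ f$ is locally injective, hence monotone. It is therefore monotone on $\Gamma$. But it has a strict local minimum at $z$, a contradiction. So $f$ is a local homeomorphism near each point of $J$, and the remaining statements follow from $f^{-1}(J)=J$.

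(b) If an endpoint had only finitely many preimages, then by (a) so would every point of its hair, contrary to Picard's theorem. So no endpoint is exceptional.

(c) The snail lemma \cite[Lemma~16.2]{Mi06} says the following. If a path $\beta$ tends to a fixed point $q$ of a holomorphic germ, avoids $q$, and is mapped by $\beta(t)\mapsto\beta(t+1)$, then $q$ is attracting or has multiplier $1$. In both cases the iterates converge to $q$ in a neighbourhood of $\beta(t)$ for large $t$; see \cite[\S10]{Mi06}.

Now $f$ is increasing on $H\subset J$. So no orbit in $H$ converges to a point of $H$ unless it is constant. As fixed points are isolated, $p$ is the only one in $H$, and all other points move towards $\infty$. Next we apply the snail lemma to the local inverse $g$ of $f$ at $p$. It gives an open set which meets $H$, avoids $p$, and on which $g^n\to p$. By (b) this set contains an iterated preimage of $p$. Its orbit under $g$, suitably indexed, is the sequence $(p_n)$.

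The last statement follows by applying (c) to an iterate of $f$.
\end{proof}

We say that a map $\tau\colon D\to\C$ \emph{preserves $J$} if $\tau^{-1}(J)=J\cap D$.

\begin{lem}[Local symmetries are discrete]\label{Levin}
Let $D$ be a disc which meets $J$. Let $\tau_j\colon D\to\C$ preserve $J$ and be all holomorphic or all antiholomorphic. If $\tau_j\to\tau$ locally uniformly and $\tau$ is not constant, then $\tau_j=\tau$ for all large $j$.
\end{lem}

\begin{proof}
Otherwise we may assume that the $\tau_j$ are pairwise different. On a small disc $U$ about a point of $J$ which is not critical for $\tau$, the maps $T_j=\tau_{j+1}^{-1}\circ\tau_j$ are defined for large $j$. They are holomorphic, preserve $J$, differ from the identity and tend to the identity.

Let $q\in U$ be a repelling periodic point. For small $r$ there are two univalent inverse branches $\psi_0,\psi_1$ of iterates of $f$ which map $D(q,2r)$ into disjoint compact subsets of $D(q,r)$ and satisfy $|\psi_i'|\leq1/2$. Indeed, take a high iterate of the local inverse fixing $q$, and such an iterate followed by a branch which sends $q$ to another iterated preimage of $q$ in $D(q,r)$. These maps generate a Cantor set $\Lambda\subset J\cap U$. As $\Lambda$ is uncountable, it contains a point $z$ fixed by no $T_j$.

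Let $\eta_j$ be the supremum of $|T_j'-1|$ on a fixed small disc about $z$, and put
\[
\varepsilon_j=\sqrt{|T_j(z)-z|+\eta_j},\qquad \rho_j=(T_j(z)-z)/\varepsilon_j.
\]
Then $\varepsilon_j\to0$ and $\rho_j\to0$. The maps $\widetilde T_j(\zeta)=(T_j(z+\rho_j\zeta)-z)/\rho_j$ are univalent in $D(0,2)$ and satisfy there
\[
\widetilde T_j(\zeta)=\zeta+\varepsilon_j+O(\eta_j)=\zeta+(1+o(1))\varepsilon_j.
\]
The derivatives $\psi_i'$ are bounded away from $0$ on $\Lambda$. So Koebe's theorem, applied to compositions of $\psi_0$ and $\psi_1$, gives integers $m_j$ such that the maps $\Phi_j(\zeta)=f^{m_j}(z+\rho_j\zeta)$ are univalent and uniformly bounded in $\D$, with $|\Phi_j'(0)|$ bounded below. We may assume that they converge to a univalent map $\Phi$.

Since $\Phi(0)\in J$ and $E$ is dense in $J$, there is $\zeta_0\in\D$ with $\Phi(\zeta_0)\in E$. Choose $\zeta_j\to\zeta_0$ with $\Phi_j(\zeta_j)=\Phi(\zeta_0)$. For small real $s$ of either sign, the points $\widetilde T_j^{\lfloor s/\varepsilon_j\rfloor}(\zeta_j)$ lie in $\Phi_j^{-1}(J)$ and tend to $\zeta_0+s$. Hence $\Phi(\zeta_0+s)\in J$. So the endpoint $\Phi(\zeta_0)$ is interior to an arc in $J$, a contradiction.
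\end{proof}

\section{Complexification of a periodic hair}\label{Complex}

In this section $H$ is an analytic hair with $f(H)\subset H$, and $p$ is its endpoint. By Lemma~\ref{Bouquet}(c) there is a homeomorphism $\gamma\colon\R\to H\setminus\{p\}$ with $f(\gamma(t))=\gamma(t+1)$, and $\gamma(t)\to\infty$ as $t\to+\infty$.

\begin{lem}\label{Model}
There are a domain $\Omega$, which is $\C$ or the right half-plane, holomorphic maps $A\colon\Omega\to\C$ and $G\colon\Omega\to\Omega$, and a continuous, strictly increasing map $c\colon\R\to\Omega\cap\R$ with the following properties.
\begin{enumerate}
\item[(a)] We have $c(t)\to\infty$ as $t\to+\infty$, and
\[
A\circ G=f\circ A,\qquad A\circ c=\gamma,\qquad G(c(t))=c(t+1),\qquad G(\bar x)=\overline{G(x)}.
\]
\item[(b)] Let $V$ be a disc and let $S\colon V\to\C$ be antiholomorphic. Let $\beta$ be an injective path in $V$ which is fixed pointwise by $S$, and suppose that $f^n\circ\beta=\gamma\circ\sigma$ with a continuous function $\sigma$. Then there is a holomorphic map $h\colon V\to\Omega$ with
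\[
A\circ h=f^n,\qquad A\circ\bar h=f^n\circ S,\qquad h\circ\beta=c\circ\sigma.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal R$ be the space of all irreducible germs of complex analytic curves in $\C^2$. With the Puiseux parametrizations as charts, each component of $\mathcal R$ is a Riemann surface, and the map $\pi=(\pi_1,\pi_2)$ which sends a germ to its base point is holomorphic. Every non-constant holomorphic map $\Psi$ from a Riemann surface to $\C^2$ lifts to a holomorphic map into $\mathcal R$. The lift sends a point to the image of the germ of $\Psi$ at this point.

Let $S_t$ be the germ of the Schwarz reflection in $H$ at $\gamma(t)$, and let $c_0(t)\in\mathcal R$ be the germ of the graph of $\overline{S_t}$. Then $c_0$ is continuous, so it lies in one component $\mathcal R_0$. We have $f\circ S_t=S_{t+1}\circ f$. Hence $(z,w)\mapsto(f(z),\overline{f(\bar w)})$ induces a holomorphic self-map $G_0$ of $\mathcal R_0$ with $G_0(c_0(t))=c_0(t+1)$. Similarly, $(z,w)\mapsto(\bar w,\bar z)$ induces an antiholomorphic involution $\iota_0$ of $\mathcal R_0$ which fixes $c_0$ pointwise and satisfies $\pi_1\circ\iota_0=\overline{\pi_2}$.

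Let $\Omega$ be the universal cover of $\mathcal R_0$ and let $A$ be the pull-back of $\pi_1$. As $A$ is not constant, $\Omega$ is not the sphere. Lift $c_0$ to a path $c$, and lift $G_0$ and $\iota_0$ to maps $G$ and $\iota$ with $G(c(0))=c(1)$ and $\iota(c(0))=c(0)$. By uniqueness of path lifting, $G(c(t))=c(t+1)$ and $\iota\circ c=c$. By the identity theorem $\iota$ is an involution.

We can therefore identify $\Omega$ with $\C$ or the right half-plane in such a way that $\iota$ is complex conjugation. Then $c$ is real and injective, and after the change $x\mapsto-x$ or $x\mapsto1/x$, if necessary, it is increasing. It tends to $\infty$ because $A\circ c$ does. The map $G$ is real on an interval, so it commutes with conjugation. This proves (a).

For (b), lift $\Psi=(f^n,\overline{f^n\circ S})$ to $\mathcal R$. Near $\beta(s)\in J$ the map $f^n$ is conformal and conjugates $S$ to $S_{\sigma(s)}$. So the lift sends $\beta(s)$ to $c_0(\sigma(s))$, and it takes values in $\mathcal R_0$. A suitable further lift to $\Omega$ is the required map $h$.
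\end{proof}

\begin{lem}\label{Nonlinear}
If $\Omega=\C$ and $G$ is not affine, then $\widetilde J=A^{-1}(J)$ is symmetric with respect to the real axis.
\end{lem}

\begin{proof}
The set $\widetilde J$ is closed, unbounded and nowhere dense, and $G^{-1}(\widetilde J)=\widetilde J$.

Suppose that $G$ is a polynomial of degree $d\geq2$. In the B\"ottcher coordinate at $\infty$, the set $\widetilde J$ is invariant under multiplication by all $d^n$-th roots of unity. So it contains a Jordan curve $L$. Then $A(L)$ is a compact subarc of a hair. It contains the boundary of the bounded open set $A(\operatorname{int}L)$, which is impossible. Hence $G$ is transcendental.

The repelling periodic points $x$ of $G$ with $A'(x)\neq0$ are dense in $J(G)$, and $A$ maps them to repelling periodic points of $f$. Thus $J(G)\subset\widetilde J$. Fix such a point $x$, of period $N$. By Lemma~\ref{Bouquet}, $A(x)$ is an endpoint.

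An endpoint has arbitrarily small neighbourhoods $Q$ such that $Q\setminus J$ is connected: take the image under $\Theta$ of a rectangle whose left side misses $B$. So $x$ has an open neighbourhood $Q'$ such that $Q'\setminus\widetilde J$ is connected. This set is dense in $Q'$, so $W=Q'\setminus J(G)$ is connected as well. Each of the connected sets $G^{Nk}(W)=G^{Nk}(Q')\setminus J(G)$ meets $W$, and together they cover the Fatou set of $G$ except for at most one point. Hence this Fatou set is connected, and $G$ has no wandering domains. Lemma~\ref{BH} gives $\widetilde J=J(G)$, which is symmetric because $G$ is real.
\end{proof}

If $\Omega=\C$ and $G$ is affine, then its slope is at least $1$, since $G^n(c(0))\to+\infty$. So either $G$ is a translation or, after a real translation of the coordinate, $G(x)=\lambda x$ with $\lambda>1$ and $c>0$. We use this normalization from now on.

\begin{lem}\label{Sector}
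Suppose that $G$ is affine or that $\Omega$ is the half-plane. Then there is $\lambda\geq1$ such that $G(x)/x\to\lambda$ and $G'(x)\to\lambda$ as $x\to\infty$ with $|\arg x|<\pi/4$. Moreover, there is a domain $\Sigma\subset\Omega$ which contains all large real numbers and on which all iterates of $G$ are univalent.
\end{lem}

\begin{proof}
For $\Omega=\C$ this is clear. For the half-plane, the Julia--Wolff theorem gives both limits, with a finite $\lambda$, and the inequality $\Re G(x)\geq\lambda\Re x$. We have $\lambda\geq1$ since $G(c(t))>c(t)$.

The sector $|\arg x|<\pi/4$ is a hyperbolic neighbourhood of the invariant geodesic $(0,\infty)$, so $G$ maps it into itself. Thus $\Sigma=\{x:|\arg x|<\pi/4,\ \Re x>x_0\}$ is invariant. It is convex, and $\Re G'>0$ on it if $x_0$ is large. Hence $G$ is univalent on $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}

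Suppose that a periodic hair $H$ is analytic and that at most countably many hairs are not. After passing to an iterate we have $f(H)\subset H$. We use the notation of Section~\ref{Complex} and the points $p_n$ of Lemma~\ref{Bouquet}(c).

For $e\in E$ we parametrize the hair of $e$, without its endpoint, by
\[
\gamma_e(t)=\Theta\left(\Theta^{-1}(e)+(\omega(t),0)\right),\qquad t\in\R,
\]
where the homeomorphism $\omega\colon\R\to(0,\infty)$ is chosen so that $\gamma_p=\gamma$. The space $X=E\times\R$ is completely metrizable. By Lemma~\ref{Bouquet}(a) we have $f(\gamma_e(t))=\gamma_{f(e)}(\theta_e(t))$, where $\theta_e(t)$ is continuous on $X$ and strictly increasing in $t$. Hence
\[
f_*\colon X\to X,\qquad f_*(e,t)=(f(e),\theta_e(t)),
\]
is a local homeomorphism. Define strictly increasing functions $\sigma_n$ by
\[
f^n(\gamma_{p_n}(t))=\gamma(\sigma_n(t)).
\]
Then
\begin{equation}\label{recursion}
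\sigma_n=\sigma_{n-1}\circ\theta_{p_n},\qquad\text{and}\qquad\theta_{p_n}(t)\to t+1\ \text{ locally uniformly}.
\end{equation}
In particular $\sigma_n(-2)$ is eventually increasing, so the $\sigma_n$ are uniformly bounded below on $I=[-2,1]$.

For $\ell\in\N$ let $X_\ell$ be the set of all $(e,t)\in X$ with the following property. There is an antiholomorphic function $S$ on $V=D(\gamma_e(t),1/\ell)$, with $|S|\leq\ell$, which fixes every point $\gamma_e(s)\in V$ with $|s-t|<1/\ell$. The sets $X_\ell$ increase, and they are closed by Montel's theorem. Their union contains $\{e\}\times\R$ whenever the hair of $e$ is analytic.

We prove five claims and then derive a contradiction by counting.

\begin{claim}\label{C1}
There are $\ell\in\N$, $t^*\in[-1,0]$ and a non-empty closed set $Z=Z+1\subset\R$ such that the sets $Z_n=\sigma_n^{-1}(Z)$ have the following properties.
\begin{enumerate}
\item[(a)] If $n_j\to\infty$, $t_j\in Z_{n_j}$ and $t_j\to t$, then $t\in Z$.
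\item[(b)] For large $n$ we have $(p_n,t)\in X_\ell$ for $t=t^*$ and for all $t\in Z_n\cap I$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $Y\subset X$ be closed with $f_*^{-1}(Y)=Y$. Call a point of $Y$ \emph{good for $Y$} if some $X_\ell$ contains a neighbourhood of it in $Y$. The set of good points is open in $Y$. It is also completely invariant, because $f_*$ is a local homeomorphism of $Y$ and the reflections can be conjugated by $f$ or by a local inverse of $f$.

Suppose that the points $(e,t)$ with $e$ an iterated preimage of $p$ are dense in $Y$. The hairs of such $e$ are analytic. So each of the countably many non-analytic hairs corresponds to a closed, nowhere dense subset of $Y$. By Baire's theorem the good points are dense in $Y$.

This applies to $Y=X$, by Lemma~\ref{Bouquet}(b). Some good point lies over an iterated preimage of $p$. By invariance we find $t^*\in[-1,0]$ such that $(p,t^*)$ is good for $X$.

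Next consider all closed, completely invariant sets which meet the compact set $\{p\}\times[0,1]$. By Zorn's lemma there is a minimal one, which we now call $Y$. Put $Z=\{t:(p,t)\in Y\}$. Then $Z_n=\{t:(p_n,t)\in Y\}$, and (a) holds because $Y$ is closed.

As $f_*$ is continuous and open, the closure of a grand orbit is completely invariant. By minimality the grand orbit of $(p,t)$ is dense in $Y$ for every $t\in Z$. So the argument above applies to $Y$, and each of these grand orbits contains a good point. Hence all points of $\{p\}\times Z$ are good for $Y$. Now (b) follows from $p_n\to p$, from (a) and from the compactness of $Z\cap I$.
\end{proof}

We call $(n,t)$ \emph{admissible} if $t\in I$ and $(p_n,t)\in X_\ell$. We only consider large $n$, and constants do not depend on the pair. Put $r=1/\ell$ and, for an admissible pair,
\[
y=\gamma_{p_n}(t),\qquad V=D(y,r),\qquad x=c(\sigma_n(t)),\qquad d=G(x)-x>0.
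\]
The points $y$ lie in a compact subset of $J$, but not in $H$. The maps $\gamma_{p_n}$ converge locally uniformly to $\gamma$. So Lemma~\ref{Model}(b) gives a constant $\delta>0$ and, for each admissible pair with its reflection $S$, a holomorphic map $h\colon V\to\Omega$ such that
\begin{equation}\label{lift}
A\circ h=f^n,\quad A\circ\bar h=f^n\circ S,\quad h(\gamma_{p_n}(s))=c(\sigma_n(s))\ \text{ for }|s-t|\leq\delta.
\end{equation}
In particular $h(y)=x$.

\begin{claim}\label{C2}
$G$ is affine or $\Omega$ is the half-plane.
\end{claim}

\begin{proof}
Otherwise Lemma~\ref{Nonlinear} and \eqref{lift} show that the reflections $S_n$ of the pairs $(n,t^*)$ preserve $J$. On a small disc about $\gamma(t^*)$ a subsequence converges. The limit fixes an arc of $H$, so it is the Schwarz reflection in $H$. By Lemma~\ref{Levin} it equals $S_n$ for infinitely many $n$. It then fixes points $\gamma_{p_n}(t^*)\notin H$ arbitrarily close to $\gamma(t^*)$, which is impossible.
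\end{proof}

\begin{claim}\label{C3}
Let $(n_j,t_j)$ be admissible with $n_j\to\infty$, let $y_j=\gamma_{p_{n_j}}(t_j)$, and let $\varepsilon,\delta'>0$. Suppose that the maps $\tau_j\colon D(y_j,\varepsilon)\to\C$ are holomorphic, uniformly bounded and preserve $J$, and that $\tau_j(\gamma_{p_{n_j}}(s))\in H$ for $|s-t_j|\leq\delta'$. Then the diameter of $\tau_j(D(y_j,\varepsilon/2))$ tends to $0$.
\end{claim}

\begin{proof}
Otherwise we may assume that $t_j\to t$ and that $\tau_j$ tends to a non-constant map $\tau$ near $\gamma(t)$. By Lemma~\ref{Levin} we have $\tau_j=\tau$ there for large $j$. Choose $s$ close to $t$ with $\tau'(\gamma(s))\neq0$. The map $\tau$ sends a neighbourhood of $\gamma(s)$ in $H$ injectively into $H$, and hence onto a neighbourhood of $\tau(\gamma(s))$ in $H$. So $\tau^{-1}(H)$ coincides with $H$ near $\gamma(s)$. But $\tau^{-1}(H)$ contains the points $\gamma_{p_{n_j}}(s)\notin H$, which tend to $\gamma(s)$.
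\end{proof}

Put $r_0=\kappa r/20$ and $\mu=\max_{|z-y|\leq r_0}|h(z)-x|$. By Lemma~\ref{Bohr} and Schwarz's lemma, $h(V)$ contains a circle $\partial D(x,R)$ with
\begin{equation}\label{circle}
R\geq\kappa\max_{|z-y|\leq r/2}|h(z)-x|\geq10\mu.
\end{equation}
If $\Omega$ is the half-plane, this implies that $\mu<x/10$.

\begin{claim}\label{C4}
We have $\mu=O(d)$ and $\sigma_n(t)\to\infty$ as $n\to\infty$, uniformly over admissible pairs.
\end{claim}

\begin{proof}
By \eqref{blowup} and the maximum principle there is a constant $m$ with
\[
\sup_{D(y,r_0)}|A\circ G^m\circ h|=\sup_{D(y,r_0)}|f^{m+n}|>\sup_V|f^n|\geq\max_{\overline{D(x,R)}}|A|.
\]
Hence
\begin{equation}\label{exit}
G^m\left(\overline{D(x,\mu)}\right)\not\subset D(x,R).
\end{equation}
Suppose that $\mu/d\to\infty$ along a sequence of admissible pairs with $n\to\infty$.

If $\Omega$ is the half-plane, then $d/x\to0$. As $\sigma_n(t)$ is bounded below, this forces $x\to\infty$, and $\lambda=1$ in Lemma~\ref{Sector}. So $G'\to1$ uniformly on $D(x,5\mu)\subset D(x,x/2)$. If $\Omega=\C$ and $G$ is a translation, then $G'=1$. In both cases
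\[
|G(w)-w|\leq d+o(\mu)=o(\mu)\qquad\text{for } w\in D(x,5\mu).
\]
Thus $G^m$ maps $\overline{D(x,\mu)}$ into $D(x,2\mu)$, contrary to \eqref{circle} and \eqref{exit}.

There remains the case that $\Omega=\C$ and $G(w)=\lambda w$ with $\lambda>1$. Then $x=o(\mu)$ and $\mu\to\infty$. From \eqref{exit} we get $R\leq2\lambda^m\mu$, so $h=O(\mu)$ on $D(y,r/2)$ by \eqref{circle}. Choose $k\in\N$ with $\lambda^k\leq\mu<\lambda^{k+1}$. The maps $\lambda^{-k}h$ are uniformly bounded on $D(y,r/2)$, and their oscillation on $D(y,r_0)$ is at least $1$. So the maps $\tau=A\circ(\lambda^{-k}h)$ are uniformly bounded and have only non-constant limits. They preserve $J$, since $f^k\circ\tau=f^n$, and they send $\gamma_{p_n}(s)$ to $\gamma(\sigma_n(s)-k)$ for $s$ near $t$. This contradicts Claim~\ref{C3}. Hence $\mu=O(d)$.

Finally, suppose that $\sigma_n(t)$ stays bounded along a sequence with $n\to\infty$. Then the sets $h(D(y,r_0))$ stay in a compact subset of $\Omega$. So the maps $f^n=A\circ h$ are uniformly bounded on $D(y,r_0)$, contrary to \eqref{blowup}.
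\end{proof}

\begin{claim}\label{C5}
After decreasing $\delta$, the following holds for admissible pairs.
\begin{enumerate}
\item[(a)] $\sigma_n(t)-n$ is bounded below.
\item[(b)] $\sigma_n(t+\delta)-\sigma_n(t-\delta)\to0$ uniformly as $n\to\infty$.
\item[(c)] $\sigma_n(t)-n$ is not constant along any sequence with $n\to\infty$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Sigma$ be as in Lemma~\ref{Sector}. Choose $k_0\in\N$ and $\varepsilon>0$ such that $\Sigma$ contains the $2\varepsilon$-neighbourhood of the segment $c([k_0,k_0+2])$. Put
\[
k=\lfloor\sigma_n(t)\rfloor-k_0,\qquad x'=c(\sigma_n(t)-k).
\]
By Claim~\ref{C4} we have $k>0$ for large $n$. The points $x'$ and $G(x')$ lie on the segment, and $G^k$ maps them to $x$ and $x+d$. Since $G^k$ is univalent on $\Sigma$, Koebe's theorems give $d=O(|(G^k)'(x')|)$, and then $G^k(D(x',\varepsilon))\supset D(x,\eta d)$ with a constant $\eta>0$. By Claim~\ref{C4} and Schwarz's lemma there is a constant $r_1>0$ with $h(D(y,r_1))\subset D(x,\eta d)$. So the maps
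\[
\tau=A\circ\left(G^k|_\Sigma\right)^{-1}\circ h
\]
are holomorphic and uniformly bounded on $D(y,r_1)$, and
\begin{equation}\label{deck}
f^k\circ\tau=f^n.
\end{equation}
In particular they preserve $J$. Decrease $\delta$ so that $\gamma_{p_n}(s)\in D(y,r_1/2)$ for $|s-t|\leq\delta$. For these $s$ we have
\begin{equation}\label{onhair}
\tau(\gamma_{p_n}(s))=\gamma(\sigma_n(s)-k).
\end{equation}
Indeed, both sides are paths in $J$ which agree at $s=t$ and have the same image under $f^k$, and $f^k$ has no critical points in $J$.

(a) Let $|\tau|\leq K$. By \eqref{deck} we have $\sup_{D(y,r_1)}|f^n|\leq\max_{|z|\leq K}|f^k(z)|$. So $n-k$ is bounded above by \eqref{blowup}.

(b) By Claim~\ref{C3} the diameter of $\tau(D(y,r_1/2))$ tends to $0$. Since $\sigma_n(t)-k\in[k_0,k_0+1]$, the assertion follows from \eqref{onhair}.

(c) Suppose that $\sigma_{n_j}(t_j)-n_j$ is constant and $n_j\to\infty$, and let $y_j,k_j,\tau_j$ belong to $(n_j,t_j)$. Then $n_j-k_j$ and $\tau_j(y_j)$ do not depend on $j$. We may assume that $|y_j-y_1|<r_1/4$ for all $j$. The sets $\tau_j(D(y_j,r_1/2))$ shrink to the point $\tau_1(y_1)$, and $\tau_1$ is open. Hence, for large $j$,
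\[
\tau_j(D(y_1,r_1/4))\subset\tau_1(D(y_1,r_1/8)).
\]
By \eqref{deck} we have $f^{k_j}\circ\tau_j=f^{n_j}=f^{k_j}\circ\tau_1$. Thus $f^{n_j}(D(y_1,r_1/4))\subset f^{n_j}(D(y_1,r_1/8))$, which contradicts the maximum principle.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}]
Choose $a\in[0,1]$, with $a\notin Z$ unless $Z=\R$. For large $n$ put $I_n=(\theta_{p_n}^{-1}(a),a]$. By \eqref{recursion}, the left end of $I_n$ tends to $a-1$, so $I_n\subset I$, and
\[
\sigma_n(I_n)=(\sigma_{n-1}(a),\sigma_n(a)].
\]
By Claim~\ref{C5}(a),
\begin{equation}\label{lower}
\sigma_n(a)\geq\sigma_n(t^*)\geq n-O(1).
\end{equation}

Suppose first that $Z\cap[0,1)$ is infinite. Cover $I$ by $N$ intervals of length $\delta$, and choose a set $Z'=Z'+1\subset Z$ with exactly $2N$ points in $[0,1)$. By Claims~\ref{C1}(b) and~\ref{C5}(b), each of the $N$ intervals contains at most one point of $I\cap\sigma_n^{-1}(Z')$ if $n$ is large. So $(\sigma_{n-1}(a),\sigma_n(a)]$ contains at most $N$ points of $Z'$. Summing over $n$ gives $\sigma_n(a)\leq n/2+O(1)$, contrary to \eqref{lower}.

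Hence $Z\cap[a-1,a]$ consists of finitely many points, say $N$, and $Z$ has exactly $N$ points in each period. By Claim~\ref{C1}(a), the intervals of length $\delta$ centred at these $N$ points cover $Z_n\cap I_n$ for large $n$. As before, $(\sigma_{n-1}(a),\sigma_n(a)]$ contains at most $N$ points of $Z$, so that
\[
\sigma_n(a)\leq n+O(1).
\]
By \eqref{lower} there are infinitely many $n$ for which $Z_n\cap I_n$ contains a point $t_n$. The numbers $\sigma_n(t_n)-n$ lie in the discrete closed set $Z$. They are bounded above by the last estimate, and bounded below by Claim~\ref{C5}(a). So one value occurs infinitely often. This contradicts Claim~\ref{C5}(c).
\end{proof}

\section{Proof of Theorem \ref{Smooth}}\label{ProofSmooth}

We use the logarithmic change of variable of \cite[\S2]{EL92}. For large $R$ there is a $2\pi i$-periodic holomorphic function $F$ on $\{\zeta:|f(e^\zeta)|>R\}$, with $\exp\circ F=f\circ\exp$, which maps each component of this set conformally onto $\mathbb H=\{w:\Re w>\log R\}$. By the Denjoy--Carleman--Ahlfors theorem \cite[Chapter~5]{GO08}, a function of finite order has only finitely many tracts and finitely many asymptotic values. So there are only finitely many inverse branches $\phi\colon\mathbb H\to\C$ of $F$, up to translation by $2\pi i\Z$.

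After increasing $R$, the function $\log f$ is bounded on bounded parts of each tract. Then $\Re\phi(w)\to\infty$ as $w\to\infty$ in $\mathbb H$. Taking logarithms in \eqref{asymp} we obtain
\begin{equation}\label{phi}
\phi(w)=\frac1\rho\Log w+a+ib+O\left((\log|w|)^{-\alpha}\right)\qquad\text{as } w\to\infty.
\end{equation}
Here $a$ and $b$ now denote real constants, $(\rho,a)$ lies in a finite set, and the error term is uniform in $\phi$. Cauchy's estimate gives $\phi'(w)=O(1/\Re w)$ for large $\Re w$, and
\begin{equation}\label{dphi}
\phi'(w)=\frac{1}{\rho w}\left(1+O\left((\log|w|)^{-\alpha}\right)\right)\qquad\text{for }|\arg w|\leq\pi/4.
\end{equation}

Let $(\phi_n)_{n\geq0}$ be a sequence of inverse branches, with constants $\rho_n,a_n,b_n$. For large real $t$ define $t_n=t_n(t)$ and $D_n=D_n(t)$ by
\[
t_0=t,\qquad t_{n+1}=\exp(\rho_n(t_n-a_n)),\qquad D_n=\frac{dt_n}{dt}=\prod_{k=1}^n\rho_{k-1}t_k.
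\]
Then $t_{n+1}\geq t_n^2$ and $1\leq D_{n-1}\leq t_{n-1}^4=O((\log t_n)^4)$. Hence, uniformly in $t$,
\begin{equation}\label{Dn}
D_n=O\left(t_n(\log t_n)^4\right)\qquad\text{and}\qquad D_n/t_n\to\infty\ \text{ as }n\to\infty.
\end{equation}
We put $v_n=t_n+ib_n$ and $\Phi_n=\phi_0\circ\dots\circ\phi_{n-1}$.

\begin{lem}\label{Param}
Let $T$ be sufficiently large, depending only on $f$, and suppose that $|b_n|\leq t_n(T)^{1/2}$ for all $n$. Then $\gamma(t)=\lim_{n\to\infty}\Phi_n(v_n)$ exists for $t>T$. The map $\gamma$ is of class $C^r$ for $r<1+\alpha$, and $|\gamma'-1|\leq1/2$. Moreover, $\Phi_n$ is univalent on $D(v_n,t_n/2)$ with $|D_n\Phi_n'(v_n)-1|\leq1/2$, and
\begin{equation}\label{orbit}
F^n(\gamma(t))=\phi_n\left(t_{n+1}+O\big(t_{n+1}^{1/2}\big)\right)=v_n+O(t_n^{-\alpha}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{phi} there is $C\geq2$, depending only on $f$, such that $\phi_n$ maps $D(v_{n+1},t_{n+1}/2)$ into $D(v_n,C)$. So $\Phi_n$ is defined and univalent on $D(v_n,t_n/2)$. On $D(v_n,C)$ we get from \eqref{dphi} that
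\begin{equation}\label{product}
D_n\Phi_n'=\prod_{k=0}^{n-1}\left(1+O(t_k^{-\alpha})\right)\in D(1,1/2)
\end{equation}
if $T$ is large. Thus the functions $\gamma_n(t)=\Phi_n(v_n)$ satisfy $|\gamma_n'-1|\leq1/2$.

Let $u_n=\gamma_{n+1}-\gamma_n$. Fix $c\in(0,1)$ with $c\rho_n\leq1$ for all $n$. For complex $\tau\in D(t_n,c)$, \eqref{phi} gives
\[
\phi_n\left(e^{\rho_n(\tau-a_n)}+ib_{n+1}\right)=\tau+ib_n+O(t_n^{-\alpha}).
\]
The inverse of $t\mapsto t_n$ is a composition of logarithms and is univalent on $D(t_n,c)$. By Koebe's theorem its image contains $D(t,c/(4D_n))$. So $u_n$ extends holomorphically to this disc, and $u_n=O(t_n^{-\alpha}/D_n)$ there by \eqref{product}.

Let $r=k+\beta<1+\alpha$ with $k\in\N$ and $0<\beta<1$. By Cauchy's estimates and \eqref{Dn} there is a summable sequence $(\varepsilon_n)$, independent of $t$, such that
\[
|u_n^{(j)}(t)|=O\left(t_n^{-\alpha}D_n^{j-1}\right)\leq\varepsilon_nD_n^{j-r}\qquad\text{for }0\leq j\leq k+1.
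\]
Hence $\sum u_n$ converges in $C^k$. If $g$ is the real or the imaginary part of $u_n^{(k)}$, then $|g|^{1/\beta-1}|g'|\leq\varepsilon_n^{1/\beta}$. So $\operatorname{sgn}(g)|g|^{1/\beta}$ has Lipschitz constant at most $\varepsilon_n^{1/\beta}/\beta$, and $g$ is $\beta$-H\"older with constant $O(\varepsilon_n)$. It follows that $\gamma$ is of class $C^r$.

Finally, $F^n(\gamma(t))=\lim_{m\to\infty}\phi_n\circ\dots\circ\phi_{m-1}(v_m)$ lies in $\overline{D(v_n,C)}$. Using this for $n+1$, together with \eqref{phi}, we get \eqref{orbit}.
\end{proof}

\begin{lem}\label{Identify}
Let $\Gamma$ be an arc on which $\Re F^n\to\infty$ uniformly, and let $w$ be an interior point of $\Gamma$. Then some iterate of $F$ maps a neighbourhood of $w$ in $\Gamma$ onto a subarc of a curve $\gamma$ as in Lemma~\ref{Param}.
\end{lem}

\begin{proof}
We may assume that $\Re F^n\geq K$ on $\Gamma$ for all $n\geq0$, where $K$ is large. There are branches $\phi_n$ such that $z_n=\phi_n(z_{n+1})$ for all $z\in\Gamma$, where $z_n=F^n(z)$. By \eqref{phi} we have $\Im z_n=b_n+O(1)$.

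Let $z,z'\in\Gamma$ be different and put $\Delta_n=\Re(z_n-z_n')$. Since $|\phi_n'|\leq1/2$ on the half-plane $\Re\zeta\geq K$, we have $|z_n-z_n'|\geq2^n|z-z'|$. So $|\Delta_n|\to\infty$. By \eqref{phi},
\begin{equation}\label{ratio}
\log|z_{n+1}/z'_{n+1}|=\rho_n\Delta_n+O(1).
\end{equation}
The imaginary parts of $z_{n+1}$ and $z_{n+1}'$ differ by a bounded amount. So there is a constant $C_1$ such that, for large $K$, the inequality $\Delta_n>C_1$ implies $\Delta_{n+1}\geq K>C_1$.

Write $z'\prec z$ if $\Delta_n>C_1$ for some $n$, or equivalently if $\Delta_n\to+\infty$. This is a total order on $\Gamma$, and it is an open relation. Hence it is one of the two natural orders of the arc. Choose points $w'\prec w''\prec w$.

Let $z\succ w'$. By \eqref{ratio} we have $|w_n'|=o(|z_n|)$. Since $|b_n|\leq|w_n'|+O(1)$, this gives $|z_n|\sim\Re z_n$ and $\Re w_n'=o(\Re z_n)$. By \eqref{phi} it follows that $\log|w_{n+1}'|=o(\log|z_{n+1}|)$. Hence, for large $n$,
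\[
|b_n|\leq(\Re z_n)^{1/3}\qquad\text{and}\qquad\Re z_n=L_n(\Re z_{n+1})+o(1),
\]
where $L_n(x)=\rho_n^{-1}\log x+a_n$. We have $L_n'(x)\leq1/2$ for large $x$. So the limits $s_n(z)=\lim_{m\to\infty}L_n\circ\dots\circ L_{m-1}(\Re z_m)$ exist for large $n$. They satisfy $s_n(z)=L_n(s_{n+1}(z))$ and $s_n(z)=\Re z_n+o(1)$.

For large $N$, Lemma~\ref{Param} therefore applies to $(\phi_{N+n})_{n\geq0}$ with $T=s_N(w'')$. If $z\succ w''$, then $s_n(z)>s_n(w'')$ for large $n$. Thus $s_N(z)$ is defined and exceeds $T$. By \eqref{orbit} the orbits of $z_N$ and $\gamma(s_N(z))$ stay a bounded distance apart. They follow the same contracting branches, so the two points coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Smooth}]
Near an interior point of the given arc, a branch of $\log f^n$ with large $n$ is conformal. It maps a subarc around this point onto an arc $\Gamma$ as in Lemma~\ref{Identify}. So the first statement follows from Lemmas~\ref{Param} and~\ref{Identify}. The second follows from Theorem~\ref{ThmB} and Lemma~\ref{Bouquet}(a).
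\end{proof}

\section{Construction of the functions and proof of Theorem \ref{Sharp}}

Fix $\alpha>0$ and put
\[
h(\zeta)=\zeta-i\zeta^{-\alpha}\sin\zeta,\qquad g(z)=\exp(h(\Log z))\quad\text{for }|z|>2,\ |\arg z|<\pi.
\]
Then $g(z)=z(1+O((\log|z|)^{-\alpha}))$ and $g'(z)\to1$ as $z\to\infty$.

\begin{lem}\label{Construction}
There is a function $f$ of disjoint type and of order one whose tracts lie in the sector $|\arg z|<3\pi/4$ and which satisfies $\log f=g+O(1)$ on them.
\end{lem}

\begin{proof}
We use Cauchy integrals, as in \cite{RRRS11,Co19}. For $r\geq3$ and $\pi/2<\theta<\pi$ let $W(r,\theta)=\{z:|z|>r,\ |\arg z|<\theta\}$, with its boundary oriented clockwise. The function $e^g$ decays exponentially in closed subsectors of $\pi/2<|\arg z|<\pi$. So for $z\notin\overline{W(r,\theta)}$ the integral
\[
\frac1{2\pi i}\int_{\partial W(r,\theta)}\frac{e^{g(\zeta)}}{\zeta-z}\,d\zeta
\]
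converges and does not depend on $r$ and $\theta$. It therefore defines an entire function $f_0$. Inside $W(r,\theta)$, the residue theorem shows that $f_0$ is the sum of the integral and $e^g$.

Every large $z$ has distance at least $1$ from $\partial W(3,2\pi/3)$ or from $\partial W(3,5\pi/6)$. Hence $f_0$ is bounded outside $W(3,3\pi/4)$, while inside this set
\[
f_0=e^g+O(1)\qquad\text{and}\qquad f_0'=g'e^g+O(1).
\]
So $f_0$ has order one, and its critical values are bounded. By the Denjoy--Carleman--Ahlfors theorem it has only finitely many asymptotic values. Thus $f_0\in\B$, and we take $f=\lambda f_0$ with a small $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
The function of Lemma~\ref{Construction} satisfies \eqref{asymp}. By Theorem~\ref{Smooth} its hairs are of class $C^r$ for $r<1+\alpha$. In \eqref{phi} we have $\rho=1$, $a=0$ and $b\in2\pi\Z$, and more precisely
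\[
h(\phi(w)-ib)=\Log w+O(1/|w|).
\]
Let $\gamma$ be a curve as in Lemma~\ref{Param}. If $x+iy=F^n(\gamma(t))-ib_n$, then \eqref{orbit} gives $y=O(x^{-\alpha})$ and $\Im h(x+iy)=O(e^{-x/2})$. Therefore, uniformly in $n$,
\begin{equation}\label{wave}
y=x^{-\alpha}(\sin x+o(1))\qquad\text{as }x\to\infty.
\end{equation}

Suppose that an arc $P$ as in the theorem exists. Its defining property is invariant under conformal maps. By Theorem~\ref{ThmB} and Lemma~\ref{Identify} we obtain a curve $\gamma$, a point $w=\gamma(t)$ and a conformal map $\chi$ near $w$ with $\chi(w)=0$ and
\begin{equation}\label{contact}
\Im\chi(z)=O\left(|z-w|^{1+\alpha}\right)\qquad\text{as }z\to w\text{ on }\gamma.
\end{equation}
Put $w_n=F^n(w)$, $x_n=\Re w_n=t_n+o(1)$ and
\[
\chi_n(\zeta)=D_n\,\chi(\Phi_n(w_n+\zeta)).
\]
By Lemma~\ref{Param} and Koebe's theorem, $|\Phi_n'|$ is comparable to $1/D_n$ on $D(w_n,x_n/4)$. By \eqref{Dn} the image of this disc shrinks to $w$. So for large $n$ the function $\chi_n$ is holomorphic in $D(0,x_n/4)$, and $|\chi_n'|$ lies between two positive constants there. On bounded sets this gives
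\begin{equation}\label{flat}
\chi_n^{(j)}=O\left(x_n^{1-j}\right)\qquad\text{for }j\geq1.
\end{equation}

Fix an integer $N>1+\alpha$. By \eqref{wave}, for each $\xi\in[0,(N+1)\pi]$ the curve $F^n\circ\gamma$ contains a point $w_n+\xi+i\eta_n(\xi)$ with
\[
\eta_n(\xi)=x_n^{-\alpha}\left(\sin(x_n+\xi)-\sin x_n+o(1)\right).
\]
Its image under $\Phi_n$ lies on $\gamma$, at distance $O(1/D_n)$ from $w$. By \eqref{contact} and \eqref{Dn} we have $\Im\chi_n(\xi+i\eta_n(\xi))=O(D_n^{-\alpha})=o(x_n^{-\alpha})$. With \eqref{flat} this becomes
\begin{equation}\label{final}
\Im\chi_n(\xi)+\eta_n(\xi)\Re\chi_n'(0)=o(x_n^{-\alpha}).
\end{equation}
Taking $\xi=1$ and using $\chi_n(1)=\chi_n'(0)+O(1/x_n)$, we see that $\Im\chi_n'(0)\to0$. So $|\Re\chi_n'(0)|$ is bounded away from $0$.

Choose $\xi_0\in[0,\pi]$ with $|\sin(x_n+\xi_0)|=1$, and take the $N$-th difference of \eqref{final} at the points $\xi_0+j\pi$, $0\leq j\leq N$. By \eqref{flat} the first term contributes $O(x_n^{1-N})=o(x_n^{-\alpha})$. The contribution of the second term has modulus
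\[
(2^N+o(1))\,x_n^{-\alpha}\,|\Re\chi_n'(0)|.
\]
This is a contradiction, so $P$ does not exist.

Finally, consider a parametrization of a hair with non-zero derivative at a point other than the endpoint. If it were of class $C^{1+\alpha}$ near this point, or $n+1$ times differentiable at it in the case $\alpha=n$, then a Taylor polynomial would parametrize an arc $P$ as above. This proves the remaining statements.
\end{proof}

\end{document}
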